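\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Hof}{Hofer}
\DeclareMathOperator{\id}{id}
\newcommand{\tHam}{\widetilde{\Ham}}

\begin{document}

\title[A Kesten theorem for Hofer's metric]{A Kesten theorem for Hofer's metric and the non-amenability of Hamiltonian diffeomorphism groups}
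\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every closed symplectic manifold the group $\Ham(M,\omega)$ is non-amenable in the Hofer topology. Moreover, every exhaustive random walk on it is exponentially unlikely to lie within a certain Hofer distance of a given point, or of a given coset of an amenable subgroup. This distance can be taken arbitrarily large unless the universal cover of $\Ham(M,\omega)$ carries a Hofer-Lipschitz Calabi quasimorphism. It can also be taken arbitrarily large on all linear symplectic tori, on all surfaces of positive genus, and on their products with monotone or Calabi--Yau manifolds. Random walks therefore detect large-scale non-flatness of Hofer's metric in every dimension. In addition, we prove a square-root lower bound for the expected Hofer norm on the universal cover for every closed symplectic manifold.
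\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Does a random walk see the group of Hamiltonian diffeomorphisms, with Hofer's metric, as a flat space? Dawid raised this question in \cite{D2} for the Gaussian random walks constructed in \cite{D1}. He proved that the expected Hofer norm after $n$ steps is at least of order $\sqrt n$ if a non-trivial Hofer-Lipschitz quasimorphism exists, and at most of that order if the steps commute. His numerical experiments on the torus suggest that a walk on the whole group shows hyperbolic features.

Polterovich and Shelukhin \cite[Corollary 8.3]{PS26} have since constructed a finitely supported symmetric walk on $\Ham(S^2)$ that escapes at linear speed. Their proof uses braids, and so depends on the dimension being two. Free groups in asymptotic cones of Hofer's metric were found earlier, see \cite{AG} and the references in \cite{PS26}. These results concern particular subgroups.

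Here we study walks that explore the whole group, in any dimension. We measure flatness by return probabilities. By Kesten's theorem \cite{K}, a symmetric generating walk on a countable group has exponentially small return probabilities exactly when the group is non-amenable. We prove that Hofer's metric always falls on the non-amenable side. We do not determine the rate of escape, and in particular we do not prove linear drift.

\subsection{Main results}

Let $(M,\omega)$ be a closed connected symplectic manifold of positive dimension. Let $\Phi_n=\phi_n\cdots\phi_1$, where the $\phi_i\in\Ham(M,\omega)$ are independent with law $\mu$. We call $\mu$ \emph{exhaustive} if, for every Hofer ball, $\Phi_n$ lies in that ball with positive probability for all large $n$. The exhaustive and autonomously exhaustive Gaussian laws of \cite{D1,D2} have this property. We need neither symmetry nor a moment condition.

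In Section~\ref{sec:kesten} we define a number $R(M,\omega)\in[0,\infty]$, the scale up to which Hofer's metric fails to be amenable.

\begin{theorem}\label{thm:main}
For every $(M,\omega)$ we have $R(M,\omega)>0$. If $\mu$ is exhaustive and $0\le r<R(M,\omega)$, then there is $\kappa>0$ such that
\[
\Prob\bigl[d_{\Hof}(\Phi_n,\psi A)\le r\bigr]\le 3e^{-\kappa n}
\]
for all $n$, all $\psi\in\Ham(M,\omega)$ and all amenable subgroups $A\le\Ham(M,\omega)$.
\end{theorem}

Amenability is meant with respect to the Hofer topology, see Section~\ref{sec:amenable}. The trivial group and all abelian or solvable subgroups are allowed. Thus the theorem covers every quasi-flat that is the image of a homomorphism from a vector space. For the commutative Gaussian walks of \cite{D2}, the probability of lying in a ball around the identity is instead subexponential, see Proposition~\ref{prop:comm}.

\begin{corollary}\label{cor:amenable}
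For every $(M,\omega)$, the topological group $(\Ham(M,\omega),d_{\Hof})$ is not amenable. No amenable subgroup is $r$-dense in it for any $r<R(M,\omega)$. Every Borel probability measure on it admits a non-constant bounded Hofer-Lipschitz harmonic function.
\end{corollary}

For large-scale geometry one would like $R(M,\omega)=\infty$. This holds whenever the quasimorphisms on which \cite{D2} relies are absent from the universal cover.

\begin{theorem}\label{thm:dichotomy}
For every $(M,\omega)$ at least one of the following holds:
\begin{enumerate}
\item $R(M,\omega)=\infty$;
\item $\tHam(M,\omega)$ carries a Hofer-Lipschitz homogeneous Calabi quasimorphism.
\end{enumerate}
\end{theorem}

We verify the first alternative directly for a class of manifolds that meets every even dimension. It contains the torus of Dawid's experiments.

\begin{theorem}\label{thm:allscales}
Let $M=M_0\times N$. Here $M_0$ is a torus $\T^{2m}$ with any constant symplectic form, or a closed surface of positive genus. The factor $N$ is a point, or a closed connected symplectic manifold that is monotone or satisfies $c_1|_{\pi_2(N)}=0$. Then $R(M,\omega)=\infty$. For every exhaustive $\mu$ there is $C>0$ such that
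\[
\Prob\bigl[d_{\Hof}(\Phi_n,\psi A)\le r\bigr]\le 3\exp\bigl(-n\,e^{-C(1+r)}\bigr)
\]
for all $n$, all $r\ge0$, all $\psi$ and all amenable subgroups $A$. In particular, for fixed $\psi$ and $A$, almost surely $d_{\Hof}(\Phi_n,\psi A)\ge \frac{1}{2C}\log n-1$ for all large $n$.
\end{theorem}

Finally, the square-root lower bound does not require a quasimorphism. On the universal cover it was proved in \cite{D2} for toric manifolds.

\begin{theorem}\label{thm:sqrt}
For every $(M,\omega)$ and every exhaustive walk $\tilde\Phi_n$ on $\tHam(M,\omega)$ there is $C>0$ such that
\[
\Prob\bigl[\norm{\tilde\Phi_n}_{\Hof}\le r\bigr]\le \frac{C(1+r)}{\sqrt n}
\]
for all $n\geq 1$ and $r\ge0$. Hence $\liminf_n n^{-1/2}\,\E\norm{\tilde\Phi_n}_{\Hof}>0$. If $M$ is symplectically aspherical, the same holds on $\Ham(M,\omega)$.
\end{theorem}

Our main tool is a Lipschitz version of Dixmier's criterion for non-amenability \cite{Dix}. Section~\ref{sec:kesten} shows that it gives exponential bounds in any group with a bi-invariant metric. The argument is related to the link between boundaries and entropy \cite{KV}, and it splits a convolution power into a good part and a remainder as in \cite{G}.

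The Lipschitz functions we use are increments of spectral invariants. The inequality $R(M,\omega)>0$ combines Banyaga's perfectness theorem \cite{B} with Ostrover's elements of negative spectral invariant \cite{Os}. Theorem~\ref{thm:dichotomy} is a coarse form of the classical observation that an invariant mean turns a bounded cocycle into a homomorphism. The new Floer-theoretic input is Proposition~\ref{prop:shears}: a long alternating product of two strong shears has a spectral invariant of only about half the sum of those of its factors. Such products are versions of the eggbeater maps introduced into Hofer geometry in \cite{PS16}.

\section{Preliminaries}

We use the convention $\omega(X_H,\cdot)=-dH$. A Hamiltonian $H\in C^\infty([0,1]\times M)$ defines an element $\tilde\phi_H\in\tHam(M,\omega)$. We write $\bar H$ for the mean of $H$ over $[0,1]\times M$. Hofer's norm $\norm{\cdot}=\norm{\cdot}_{\Hof}$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over generating Hamiltonians. It gives a separable bi-invariant metric on $\Ham(M,\omega)$ and a separable bi-invariant pseudo-metric on $\tHam(M,\omega)$. Both are denoted by $d$. The distance between two diffeomorphisms is the infimum of the distances between their lifts. The group $\tHam(M,\omega)$ is perfect \cite{B}.

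\subsection{Exhaustive measures}

Let $G$ be a group with a separable bi-invariant pseudo-metric $d$, and let $B(g,\eps)$ denote a closed ball.

\begin{definition}
A Borel probability measure $\mu$ on $G$ is \emph{exhaustive} if for all $g\in G$ and $\eps>0$ we have $\mu^{*n}(B(g,\eps))>0$ for all large $n$. A bounded continuous function $h$ is \emph{harmonic} if $h(x)=\int h(gx)\,d\mu(g)$ for all $x$.
\end{definition}

By \cite[Theorems 1.5 and 1.13]{D1}, exhaustive, periodically exhaustive and autonomously exhaustive law-defining data give exhaustive measures on $\Ham(M,\omega)$. For examples on $\tHam(M,\omega)$, take a random autonomous Hamiltonian whose law has full $C^0$-support among functions of mean zero, such as the Gaussian series of \cite{D1} with independent non-degenerate coefficients. The resulting measure is exhaustive, since any Hamiltonian is a uniform limit of Hamiltonians that are piecewise constant in time.

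\subsection{Amenable subgroups}\label{sec:amenable}

A subgroup $A\le G$ is \emph{amenable} if there is a left-invariant mean on the bounded Lipschitz functions on $A$. A mean is a positive linear functional with value $1$ on the constant $1$. Bounded Lipschitz functions are uniformly dense in the bounded uniformly continuous ones, so this is the usual notion for topological groups. Any subgroup that is amenable as a discrete group is amenable in this sense.

\subsection{Spectral invariants}

Let $c(H)$ be the spectral invariant of the fundamental class. The following properties hold on every closed symplectic manifold, see \cite{Oh,U,FOOO}. The last one goes back to \cite{Os}.
\begin{enumerate}
\item[(S1)] $c(0)=0$ and $c(H)-c(H')\le\int_0^1\max(H_t-H'_t)\,dt$.
\item[(S2)] The number $c(\tilde\phi_H):=c(H)-\bar H$ depends only on $\tilde\phi_H\in\tHam(M,\omega)$.
\item[(S3)] $c(gh)\le c(g)+c(h)$ and $c(hgh^{-1})=c(g)$ for $g,h\in\tHam(M,\omega)$.
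\item[(S4)] If $U$ is open and displaceable, then $c(H)$ is bounded above on the set of all $H$ supported in $[0,1]\times U$.
\end{enumerate}
It follows that $|c(g)|\le\norm g$ and $c(g)+c(g^{-1})\le\norm g$, and that $c$ is $1$-Lipschitz. Applying (S4) to large multiples of a non-negative bump function gives
\begin{equation}\label{eq:ostrover}
\inf\{c(z)\mid z\in\tHam(M,\omega)\}=-\infty .
\end{equation}
Following \cite{EP03}, up to normalization, a homogeneous quasimorphism $q$ on $\tHam(M,\omega)$ is \emph{Calabi} if $q(\tilde\phi_H)=-\bar H$ for every $H$ as in (S4).

Suppose now that $M^{2m}$ is symplectically aspherical, meaning that $\omega$ and $c_1$ vanish on $\pi_2(M)$. The action of a contractible $1$-periodic orbit $x$ is $\int_0^1H_t(x(t))\,dt$ minus the area of a capping disc. We take the following facts from \cite{Sch}.
\begin{enumerate}
\item[(S5)] The function $c$ descends to $\Ham(M,\omega)$. If $H$ is autonomous and $C^2$-small, then $c(H)=\max H$.
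\item[(S6)] The number $c(H)$ is the action of a contractible orbit. If $H$ is non-degenerate, this orbit can be chosen with Conley--Zehnder index $|\mu_{CZ}|=m$.
\end{enumerate}
We also use the mean index $\hat\mu$ of a path in $\mathrm{Sp}(2m)$, see \cite{SZ}. It is continuous and additive under direct sums, and $|\hat\mu-\mu_{CZ}|\le m$ for non-degenerate paths. For a path in $\mathrm{Sp}(2)$ it equals, up to sign, $1/\pi$ times the translation number of the lifted action on the angle of a ray.

Lastly, let $M=M_0\times N$ be as in Theorem~\ref{thm:allscales}. Then $M_0$, $N$ and $M$ are strongly semi-positive, and the product formula \cite[Theorem 5.1]{EP09} gives:
\begin{enumerate}
\item[(S7)] A Hamiltonian on $M_0$ and its pull-back to $M$ have the same spectral invariant.
\end{enumerate}

\section{A Kesten theorem for groups with a bi-invariant metric}\label{sec:kesten}

In this section $G$ is any group with a separable bi-invariant pseudo-metric.

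\subsection{Dixmier systems}

\begin{definition}
A \emph{Dixmier system of scale $R>0$} on $G$ consists of bounded $1$-Lipschitz functions $F_1,\dots,F_k\colon G\to\R$ and elements $u_j,v_j\in G$ such that
\begin{equation}\label{eq:dixmier}
\frac1{2k}\sum_{j=1}^k\bigl(F_j(u_jx)-F_j(v_jx)\bigr)\ge R\qquad\text{for all }x\in G.
\end{equation}
We let $R(M,\omega)$ be the supremum of the scales of Dixmier systems on $\Ham(M,\omega)$, or zero if there are none.
\end{definition}

\begin{lemma}\label{lem:average}
Let $A\le G$ be amenable. The functions of a Dixmier system can be replaced by right-$A$-invariant ones, keeping $u_j$, $v_j$, the scale, and any bound $|F_j|\le B$. In particular, a Dixmier system on $\tHam(M,\omega)$ induces one on $\Ham(M,\omega)$ with the same scale and bound, and with the projected elements.
\end{lemma}

\begin{proof}
Let $\mean$ be a left-invariant mean on $A$ and put $F_j'(x)=\mean(a\mapsto F_j(xa))$. This is defined since $d$ is left-invariant, and it is $1$-Lipschitz since $d$ is right-invariant. Invariance of $\mean$ gives $F_j'(xa)=F_j'(x)$ for $a\in A$. To get \eqref{eq:dixmier} for the $F_j'$, write it at the points $xa$ and apply $\mean$. For the last assertion take the abelian group $A=\pi_1(\Ham(M,\omega))$.
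\end{proof}

\subsection{The exponential estimate}

Inequality \eqref{eq:dixmier} makes the position of a walk correlate with its most recent steps. By invariance of the metric, this correlation survives when the steps are undone starting from an approximation of the endpoint. For a point chosen in advance there is no such correlation.

\begin{proposition}\label{prop:kesten}
Consider a Dixmier system of scale $R$ with $|F_j|\le B$. Let $0\le r<R$ and $\eps=(R-r)/2$. Suppose that $\mu^{*\tau}$ gives mass at least $p>0$ to each of the balls $B(u_j,\eps)$ and $B(v_j,\eps)$. Then for all $n$, all $\psi\in G$ and all amenable $A\le G$,
\[
\Prob\bigl[d(\Phi_n,\psi A)\le r\bigr]\le 3\exp\Bigl(-\frac{p^2\eps^2}{32B^2}\cdot\frac n\tau\Bigr).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:average} we may assume that the $F_j$ are right-$A$-invariant. Note that $R\le B$. Let $\nu_j^+$ and $\nu_j^-$ be the normalized restrictions of $\mu^{*\tau}$ to $B(u_j,\eps)$ and $B(v_j,\eps)$. Each is at most $\mu^{*\tau}/p$. Hence
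\[
\mu^{*\tau}=\frac p{2k}\sum_{j=1}^k(\nu_j^++\nu_j^-)+(1-p)\nu
\]
for some probability measure $\nu$.

Put $L=\lfloor n/\tau\rfloor$, and sample independent triples $(J_i,\sigma_i,X_i)$ for $1\le i\le L$ as follows. The index $J_i$ is uniform in $\{1,\dots,k\}$. Independently, $\sigma_i$ equals $1$, $-1$, $0$ with probabilities $p/2$, $p/2$, $1-p$. In these three cases $X_i$ has law $\nu^+_{J_i}$, $\nu^-_{J_i}$, $\nu$ respectively. Thus $X_i$ has law $\mu^{*\tau}$. Let $Y_0$ be independent of the triples, with law $\mu^{*(n-L\tau)}$, and set
\[
Y_i=X_iY_{i-1},\qquad Z_L=\psi,\qquad Z_{i-1}=X_i^{-1}Z_i .
\]
Then $Y_L$ has the law of $\Phi_n$. Consider
\[
\xi_i=\sigma_iF_{J_i}(Y_i)-r|\sigma_i|,\qquad \eta_i=\sigma_iF_{J_i}(Z_i).
\]
By left-invariance, $d(Y_i,Z_iA)$ does not depend on $i$. So on the event $d(Y_L,\psi A)\le r$ we have $|F_j(Y_i)-F_j(Z_i)|\le r$ for all $i,j$, and hence $\xi_i\le\eta_i$ for all $i$. This event is therefore contained in
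\begin{equation}\label{eq:twoevents}
\Bigl\{\sum_i\xi_i\le \tfrac12Lp\eps\Bigr\}\cup\Bigl\{\sum_i\eta_i\ge\tfrac12Lp\eps\Bigr\}.
\end{equation}

Condition on $Y_0$ and the triples of index less than $i$. By right-invariance, replacing $X_i$ by the centre of its ball changes $F_j(X_iY_{i-1})$ by at most $\eps$. Thus \eqref{eq:dixmier} at $x=Y_{i-1}$ shows that the conditional mean of $\xi_i$ is at least $p(R-\eps-r)=p\eps$.

Now condition instead on the triples of index greater than $i$. They determine $Z_i$, so the conditional mean of $\eta_i$ is zero.

Both $\xi_i$ and $\eta_i$ take values in $[-2B,2B]$. Apply the Azuma--Hoeffding inequality to the $\xi_i$ in increasing order and to the $\eta_i$ in decreasing order. Each event in \eqref{eq:twoevents} then has probability at most $e^{-\alpha L}$, where $\alpha=p^2\eps^2/(32B^2)$. The claim follows from $L\ge n/\tau-1$ and $2e^{\alpha}\le3$.
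\end{proof}

\section{Dixmier systems from spectral invariants}

\subsection{Increments of controlled functions}

A function $\ell\colon\tHam(M,\omega)\to\R$ is \emph{controlled} if
\[
\ell(gx)\le\ell(x)+c(g)\quad\text{and}\quad\ell(xg)\le\ell(x)+c(g)\qquad\text{for all }g,x.
\]
For example, $c$ itself is controlled by (S3). Given a controlled $\ell$, put $F_g(x)=\ell(gx)-\ell(x)$. Then
\begin{equation}\label{eq:increments}
-c(g^{-1})\le F_g\le c(g),\qquad |F_g-F_{g'}|\le d(g,g'),\qquad F_{gh}(x)=F_g(hx)+F_h(x).
\end{equation}
In particular $|F_g|\le\norm g$. Moreover, $F_g$ is $1$-Lipschitz however large $g$ is:
\[
F_g(xh)-F_g(x)=\bigl(\ell(gxh)-\ell(gx)\bigr)+\bigl(\ell(x)-\ell(xh)\bigr)\le c(h)+c(h^{-1})\le\norm h .
\]

\begin{lemma}\label{lem:words}
Let $W_1,\dots,W_t$ be words in finitely many elements of $\tHam(M,\omega)$ and their inverses, of total length $2k$. Suppose that, counting over all the words, each of these elements occurs equally often with exponents $1$ and $-1$. If
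\[
F_{W_1}+\dots+F_{W_t}\le -S<0
\]
everywhere, then there is a Dixmier system of scale $S/2k$. Its functions are of the form $F_g$ for letters $g$, and its elements $u_j,v_j$ are terminal segments of the words.
\end{lemma}

\begin{proof}
Expand each $F_{W_i}(x)$ by the cocycle identity in \eqref{eq:increments}. A letter $g$ followed by the terminal segment $v$ contributes $F_g(vx)$. A letter $g^{-1}$ followed by the terminal segment $v'$ contributes $F_{g^{-1}}(v'x)=-F_g(ux)$, where $u=g^{-1}v'$. Pair the occurrences of each $g$ with those of $g^{-1}$. The hypothesis becomes $\sum_{j=1}^k(F_{g_j}(u_jx)-F_{g_j}(v_jx))\ge S$.
\end{proof}

\begin{proposition}\label{prop:positive}
For every $(M,\omega)$ we have $R(M,\omega)>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:ostrover} there is $z\in\tHam(M,\omega)$ with $c(z)<0$. Since the group is perfect, $z$ is represented by a word $W$ that is a product of commutators. With $\ell=c$ we have $F_W\le c(z)<0$. Apply Lemma~\ref{lem:words} and then Lemma~\ref{lem:average}.
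\end{proof}

\subsection{A finite scale produces a quasimorphism}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $R(M,\omega)<R<\infty$. By Lemma~\ref{lem:average}, $G=\tHam(M,\omega)$ has no Dixmier system of scale $R$. Let $\mathcal K\subset\ell^\infty(G)$ be the convex hull of the functions
\[
x\mapsto\tfrac12\bigl(F(ux)-F(vx)\bigr),
\]
where $F$ is bounded and $1$-Lipschitz and $u,v\in G$. No element of $\mathcal K$ has infimum greater than $R$. Otherwise we could approximate its coefficients by rational ones and repeat terms, which would give a system of scale $R$.

Thus $\mathcal K$ is disjoint from the open convex set $\mathcal O=\{f\mid\inf f>R\}$. By the Hahn--Banach theorem there is a non-zero continuous functional $\mean$ with $\sup_{\mathcal K}\mean\le\inf_{\mathcal O}\mean$. It is positive because it is bounded below on $\mathcal O$. Normalize it by $\mean(1)=1$. Then $\inf_{\mathcal O}\mean=R$, so
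\[
\bigl|\mean(F(u\,\cdot))-\mean(F)\bigr|\le2R
\]
for all $u$ and all bounded $1$-Lipschitz $F$.

Take $\ell=c$ and define $\beta(g)=\mean(F_g)$. By \eqref{eq:increments}, $\beta$ is a $1$-Lipschitz quasimorphism of defect at most $2R$, and $\beta\le c$. Its homogenization $q$ is $1$-Lipschitz because $d(g^n,h^n)\le n\,d(g,h)$.

Let $g=\tilde\phi_H$ with $H$ supported in a displaceable set $U$. For $n\in\Z$, the power $g^n$ is generated by a Hamiltonian supported in $U$ with mean $n\bar H$. By (S4) there is $E$ such that $\beta(g^n)\le c(g^n)\le E-n\bar H$ for all $n\in\Z$. Letting $n\to\pm\infty$ gives $q(g)=-\bar H$.
\end{proof}

\section{Spectral invariants of alternating shears}

To obtain arbitrarily large scales from Lemma~\ref{lem:words}, we need to make $S$ large while the length of the words stays fixed. We now do this for the manifolds of Theorem~\ref{thm:allscales}.

\subsection{Three Hamiltonians}\label{sec:three}

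Put $\eps_0=1/100$. Choose a smooth non-decreasing function $\chi$ with $\chi(s)=0$ for $s\le0$ and $\chi(s)=s$ for $s\ge\eps_0$. Define a smooth function $h\colon\R/\Z\to[0,1]$ by
\[
h(y)=\chi\Bigl(1-\tfrac{25}4\bigl(y-\tfrac12\bigr)^2\Bigr),\qquad y\in[0,1].
\]
It vanishes on $[-\frac1{10},\frac1{10}]$ and has maximum $1$. Furthermore,
\begin{equation}\label{eq:profile}
h''=-\tfrac{25}2\ \text{ on }\{h>\eps_0\},\qquad h(y)+h(y+\tfrac12)\ge\tfrac12\ \text{ for all }y .
\end{equation}

First let $M_0=\R^{2m}/\Z^{2m}$ carry a constant symplectic form. By Moser's theorem this includes all surfaces of genus one. Number the coordinates so that the constant $\varkappa=dx_2(X_{x_1})$ is positive. We set
\begin{equation}\label{eq:three}
f=h(x_1),\qquad g_1=h(x_2),\qquad g_2=h(x_2+\tfrac12).
\end{equation}

Now let $M_0$ be a surface of genus at least two, so that $m=1$. Choose an open one-holed torus $U\subset M_0$ for which $\pi_1(U)\to\pi_1(M_0)$ is injective. By \cite{GS} we can identify $U$ symplectically with $\T^2\setminus\{0\}$, equipped with a constant form of the same area, again with $\varkappa>0$. The functions $f$ and $g_1$ in \eqref{eq:three} vanish near the puncture, and we extend them by zero.

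The third function equals $1-\frac{25}4x_2^2$ near the puncture and has to be modified. Fix a smooth $\rho\colon\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $0<\delta\le\eps_0$ let
\[
g_2^\delta=
\begin{cases}
h(x_2+\frac12)&\text{on }U\cap\{|x|\ge2\delta\},\\
1-\frac{25}4\rho(|x|/\delta)\,x_2^2&\text{on }U\cap\{|x|\le2\delta\},\\
1&\text{on }M_0\setminus U,
\end{cases}
\]
where $|x|$ is the flat distance to the puncture. These functions are smooth, and any two differ by at most $25\eps_0^2\le\eps_0$. In this case we put $g_2=g_2^{\eps_0}$.

In both cases $g_1$ and $g_2$ Poisson commute and $g_1+g_2\ge\frac12$. Moreover,
\begin{equation}\label{eq:heavy}
c(tf)=t\qquad\text{for all }t\ge0 .
\end{equation}
Indeed, all contractible periodic orbits of $f$ are constant. By (S6), $c(tf)/t$ is a critical value of $f$ for $t>0$. It depends continuously on $t$, so it is constant by Sard's theorem. By (S5) the constant is $1$.

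Put $K=100m$ and $\lambda_0=1/\varkappa$. For $1\le i\le2K$ choose a smooth $\beta_i\ge0$ of integral one, compactly supported in $(\frac{i-1}{2K},\frac i{2K})$. For a function $g$ on $M_0$ define
\[
H^g_t=\sum_{i\text{ odd}}\beta_i(t)\,g+\sum_{i\text{ even}}\beta_i(t)\,f .
\]
Then $\lambda H^g$ generates $(\tilde\phi_{\lambda f}\tilde\phi_{\lambda g})^K$. The triangle inequality only bounds its spectral invariant by $2K\lambda$. We will prove the following.

\begin{proposition}\label{prop:shears}
For $g\in\{g_1,g_2\}$ and $\lambda\ge40\lambda_0$ we have $c(\lambda H^g)\le\frac{11}{10}K\lambda$.
\end{proposition}

\subsection{An index estimate}

The idea is that an orbit rotates whenever it collects a large value of the Hamiltonian in consecutive steps. An orbit of bounded index can therefore do so in only about half of the steps.

\begin{lemma}\label{lem:index}
Let $\lambda_1\ge\lambda_0$. In the torus case let $g\in\{g_1,g_2\}$. In higher genus let $g\in\{g_1,g_2^\delta\}$, with $\delta$ sufficiently small in terms of $\lambda_1$. If $\lambda\in[\lambda_0,\lambda_1]$ and $x$ is a contractible $1$-periodic orbit of $\lambda H^g$ with $|\hat\mu(x)|\le2m$, then
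\[
\int_0^1H^g_t(x(t))\,dt\le K+2m+2K\eps_0 .
\]
\end{lemma}

\begin{proof}
The orbit consists of $2K$ steps. During each step the active function, $f$ or $g$, is constant along $x$. The integral is the sum of these $2K$ values.

We begin with the torus. Call a step \emph{high} if its value exceeds $\eps_0$, and let $T$ be the number of high steps. The integral is at most $T+2K\eps_0$, so it suffices to show that $T\le K+2m$.

The constant vectors $X_{x_1}$ and $X_{x_2}$ span a symplectic plane $V$. The linearized flow preserves $V$ and is the identity on $V^\omega=\ker dx_1\cap\ker dx_2$. In the coordinates $(p,q)=(dx_1,dx_2)$ on $V$, an $f$-step and a $g$-step act by
\[
P_s(p,q)=(p,q+sp)\qquad\text{and}\qquad Q_s(p,q)=(p-sq,q)
\]
respectively. Here $s$ is $\varkappa\lambda$ times the relevant value of $h''$. By \eqref{eq:profile}, $s\le-2$ at every high step.

Measure the angle $\vartheta\in\R$ of a ray clockwise from the positive $q$-axis, in units of a quarter turn. The steps induce increasing homeomorphisms of $\R$ that commute with $\vartheta\mapsto\vartheta+2$. The map $P_s$ fixes the even integers, and $Q_s$ fixes the odd integers. Let $k$ be odd if the step is $P_s$, and even if it is $Q_s$. Then:
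\begin{itemize}
\item the image of $k-\frac12$ is greater than $k-1$, since $k-1$ is fixed;
\item if $s\le-2$, the image of $k-\frac12$ is at least $k+\frac12$. This follows from $P_s(1,1)=(1,1+s)$ and $Q_s(-1,1)=(-1-s,1)$.
\end{itemize}
Put $k_0=0$. Let $k_i=k_{i-1}+1$ if the $i$-th step is high, and $k_i=k_{i-1}-1$ otherwise. The parity of $k_i$ alternates, as does the type of the step, and the first step is a $g$-step. By induction, the image of $-\frac12$ after $i$ steps is at least $k_i-\frac12$.

So the whole product moves $-\frac12$ forward by at least the even integer $k_{2K}=2(T-K)$. By iteration its translation number is at least $2(T-K)$ quarter turns. Hence $|\hat\mu(x)|\ge T-K$, and $T\le K+2m$ as required.

We turn to higher genus. An orbit that meets $M_0\setminus U$ is constant, and $f$ vanishes on it, so the integral is at most $K$. Suppose next that $g=g_2^\delta$ and that $x$ meets $\{|x|\le2\delta\}$. The flow of $g_2^\delta$ preserves the strip $U\cap\{|x_2|\le2\delta\}$, because it preserves $x_2$ outside this strip. Within the strip its speed is $O(\delta)$. Also, $f$ vanishes on $\{|x_1|\le\frac1{10}\}$. If $K\lambda_1\delta$ is small enough, $x$ therefore stays in $\{|x_1|<\frac1{10}\}$ for a full period. Again $f$ vanishes along $x$, and the integral is at most $K$.

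Any other orbit lies in the part of $U$ where \eqref{eq:three} holds. It is contractible in $U$, so its index can be computed in the flat frame. The argument for the torus then applies.
\end{proof}

\subsection{From the index to the spectral invariant}

The next lemma is a version of the standard technique of differentiating a spectral invariant along the orbit that carries it.

\begin{lemma}\label{lem:derivative}
Let $H$ be a Hamiltonian on $M_0$ that vanishes for $t$ near $1$. Suppose that for all $\lambda\in[\lambda_0,\lambda_1]$, every contractible $1$-periodic orbit $x$ of $\lambda H$ with $|\hat\mu(x)|\le2m$ satisfies $\int_0^1H_t(x(t))\,dt\le D$. Then
\[
c(\lambda_1H)-c(\lambda_0H)\le D(\lambda_1-\lambda_0).
\]
\end{lemma}

\begin{proof}
Choose functions $e_1,\dots,e_l$ whose differentials span every cotangent space. Choose a bump function $\beta(t)$ of integral one, supported near $t=1$ where $H$ vanishes. For $v\in\R^l$ put
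\[
H^{\lambda,v}=\lambda H+\beta\sum_iv_ie_i .
\]
Its time-one map is $\theta_v\circ\phi^1_{\lambda H}$, where $v\mapsto\theta_v(y)$ is a submersion for all $y$ and all small $|v|$. By parametric transversality and Fubini's theorem, for almost every small $v$ the Hamiltonian $H^{\lambda,v}$ is non-degenerate for almost every $\lambda$. Fix such a $v$.

The function $\lambda\mapsto c(H^{\lambda,v})$ is Lipschitz. Consider a non-degenerate parameter $\lambda$ at which it is differentiable. Near $\lambda$ the contractible orbits form finitely many smooth families, each of constant Conley--Zehnder index. By (S6), one family with $|\mu_{CZ}|=m$ has action equal to the spectral invariant along a sequence of parameters tending to $\lambda$, and by continuity also at $\lambda$. Orbits are critical points of the action, so
\[
\frac{d}{d\lambda}c(H^{\lambda,v})=\int_0^1H_t(x(t))\,dt
\]
for an orbit $x$ of $H^{\lambda,v}$ with $|\hat\mu(x)|\le2m$.

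As $v\to0$, any sequence of such orbits has a subsequence converging to a contractible orbit of some $\lambda H$. The limit satisfies $|\hat\mu|\le2m$ by continuity. So the derivative is at most $D+o(1)$, uniformly in $\lambda$. Integrate over $\lambda$ and let $v\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shears}]
Combine Lemmas~\ref{lem:index} and~\ref{lem:derivative} with $\lambda_1=\lambda$, and use the bound $2K\lambda_0$ from (S1) at the parameter $\lambda_0$. In higher genus, replacing $g_2^\delta$ by $g_2$ changes the spectral invariant by at most $K\eps_0\lambda$. In all cases,
\[
c(\lambda H^g)\le2K\lambda_0+(K+2m+3K\eps_0)\lambda=2K\lambda_0+\tfrac{21}{20}K\lambda\le\tfrac{11}{10}K\lambda .\qedhere
\]
\end{proof}

\subsection{Dixmier systems of every scale}

Pull $f$, $g_1$, $g_2$ back to $M=M_0\times N$, and denote their flows by $a^t,b_1^t,b_2^t\in\tHam(M,\omega)$. By (S7), equation \eqref{eq:heavy} and Proposition~\ref{prop:shears} remain true on $M$.

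\begin{proposition}\label{prop:scales}
For every $\lambda\ge40\lambda_0$ there is a Dixmier system of scale $\lambda/30$ on $\Ham(M,\omega)$ with $|F_j|\le\lambda$. Its elements $u_j,v_j$ are words of length at most $2K$ in $a^{\pm\lambda}$, $b_1^{\pm\lambda}$, $b_2^{\pm\lambda}$.
\end{proposition}

\begin{proof}
By \eqref{eq:heavy} we have $c(a^t)=t(1-\bar f)$ for $t\ge0$. By (S3), the quantity $c(a^tx)-c(a^t)$ is non-increasing in $t\geq 0$ and is bounded below by $-c(x^{-1})$. So we can define the Busemann function
\[
\ell(x)=\lim_{t\to\infty}\bigl(c(a^tx)-c(a^t)\bigr).
\]
It is controlled by (S3), where for left multiplication we write $a^tgx=(a^tga^{-t})a^tx$. It also satisfies $\ell(a^sx)=\ell(x)+s(1-\bar f)$ for every $s\in\R$.

Consider the four words
\[
W_1=(a^\lambda b_1^\lambda)^K,\qquad W_2=(a^\lambda b_2^\lambda)^K,\qquad W_3=(b_1^{-\lambda}b_2^{-\lambda})^K,\qquad W_4=(a^{-\lambda})^{2K}.
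\]
Their total length is $8K$, and each of $a^\lambda$, $b_1^\lambda$, $b_2^\lambda$ occurs equally often with both exponents. By Proposition~\ref{prop:shears} and \eqref{eq:increments},
\[
F_{W_i}\le K\lambda\bigl(\tfrac{11}{10}-\bar f-\bar g_i\bigr)\qquad\text{for }i=1,2 .
\]
The element $W_3$ is generated by $-K\lambda(g_1+g_2)\le-\frac12K\lambda$. Using this for $W_3$, and the identity for $\ell(a^sx)$ for $W_4$, we get
\[
F_{W_3}\le K\lambda\bigl(-\tfrac12+\bar g_1+\bar g_2\bigr),\qquad F_{W_4}=-2K\lambda(1-\bar f).
\]
The means cancel in the sum, which is at most $-\frac3{10}K\lambda$. Lemma~\ref{lem:words} gives a system of scale $3\lambda/80\ge\lambda/30$. Its functions are bounded by $\lambda$, since each letter has Hofer norm at most $\lambda$. It descends to $\Ham(M,\omega)$ by Lemma~\ref{lem:average}.
\end{proof}

\section{Random walks in Hofer's metric}

\subsection{The exponential bounds}

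\begin{proof}[Proof of Theorem~\ref{thm:main}]
Positivity is Proposition~\ref{prop:positive}. Choose a Dixmier system of scale $R>r$ and put $\eps=(R-r)/2$. Since $\mu$ is exhaustive, a single power $\mu^{*\tau}$ gives positive mass to all of the finitely many balls $B(u_j,\eps)$ and $B(v_j,\eps)$. Now apply Proposition~\ref{prop:kesten}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allscales}]
Proposition~\ref{prop:scales} shows that $R(M,\omega)=\infty$. Choose $\tau_0$ and $p_0>0$ such that $\mu^{*\tau_0}$ gives mass at least $p_0$ to the ball of radius $1/(240K)$ around each of $\id$, $a^{\pm1}$, $b_1^{\pm1}$, $b_2^{\pm1}$.

Given $r$, let $\lambda$ be the least integer that is at least $\max(40\lambda_0,60r)$. Take the system of Proposition~\ref{prop:scales}. Each $u_j$ and $v_j$ is a product of exactly $2K\lambda$ of the seven elements above. By bi-invariance, the errors in the factors of a product at most add up. So Proposition~\ref{prop:kesten} applies with radius $\lambda/60\ge r$ and with
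\[
R=\frac\lambda{30},\qquad\eps=\frac\lambda{120},\qquad B=\lambda,\qquad\tau=2K\lambda\tau_0,\qquad p=p_0^{2K\lambda}.
\]
Since $\lambda=O(1+r)$, the resulting rate $p^2\eps^2/(32B^2\tau)$ is at least $e^{-C(1+r)}$, with $C$ independent of $r$. For $r=\frac1{2C}\log n-1$ the probability is at most $3e^{-\sqrt n}$. The last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amenable}]
Take a Dixmier system of scale $R>r$. Suppose that an amenable subgroup $A$ is $r$-dense. Make the $F_j$ right-$A$-invariant by Lemma~\ref{lem:average}. Then $|F_j-F_j(\id)|\le r$ everywhere, and \eqref{eq:dixmier} gives the contradiction $R\le r$. The case $A=\Ham(M,\omega)$, $r=0$ shows that the whole group is not amenable.

Now let $\mu$ be any Borel probability measure. The functions
\[
x\mapsto\frac1L\sum_{n=1}^L\E\bigl[F_j(x^{-1}\Phi_n^{-1})\bigr]
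\]
are uniformly bounded and $1$-Lipschitz. By separability they converge pointwise, along one subsequence for all $j$, to bounded $1$-Lipschitz functions $h_j$. These are harmonic by dominated convergence. Averaging \eqref{eq:dixmier} over the points $\Phi_n^{-1}$ gives
\[
\frac1{2k}\sum_{j=1}^k\bigl(h_j(u_j^{-1})-h_j(v_j^{-1})\bigr)\ge R .
\]
So some $h_j$ is not constant.
\end{proof}

\subsection{The square-root lower bound}

We combine \eqref{eq:ostrover} with Erd\H{o}s's use of Sperner's theorem in the Littlewood--Offord problem \cite{E}.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Choose $z$ with $c(z)\le-3$. If $x^0\in B(\id,1)$ and $x^1\in B(z,1)$, then $c(x^1(x^0)^{-1})\le-1$. By (S3),
\begin{equation}\label{eq:drop}
c(gx^1h)\le c(gx^0h)-1\qquad\text{for all }g,h .
\end{equation}
As in the proof of Proposition~\ref{prop:kesten}, write
\[
\mu^{*\tau}=\tfrac p2(\nu^0+\nu^1)+(1-p)\nu,
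\]
where $p>0$ and the probability measures $\nu^0$, $\nu^1$ are concentrated on these two balls. Divide the walk into $L=\lfloor n/\tau\rfloor$ blocks of length $\tau$ and a remainder. Mark each block independently with probability $p$. An unmarked block is sampled from $\nu$. For a marked block, sample one element from each of $\nu^0$ and $\nu^1$, and choose between them by a fair bit.

Condition on everything except the bits of the $Q$ marked blocks. By \eqref{eq:drop}, the bit strings for which $c(\tilde\Phi_n)$ lies in a given half-open interval of length one form an antichain in $\{0,1\}^Q$. By Sperner's theorem this event has conditional probability at most $2^{-Q}\binom Q{\lfloor Q/2\rfloor}\le(Q+1)^{-1/2}$. Since $Q$ is binomial,
\[
\E\Bigl[\frac1{Q+1}\Bigr]\le\frac1{p(L+1)}\le\frac\tau{pn}.
\]
Cover $[-r,r]$ by at most $2r+1$ such intervals, and use $|c|\le\norm\cdot$ and Jensen's inequality. This gives
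\[
\Prob\bigl[\norm{\tilde\Phi_n}\le r\bigr]\le(2r+1)\sqrt{\frac\tau{pn}} .
\]
Taking $r$ to be a small multiple of $\sqrt n$ yields the bound on the expectation. In the aspherical case $c$ is defined on $\Ham(M,\omega)$ by (S5), and the same proof applies there.
\end{proof}

\subsection{Comparison with commutative walks}

We check that Theorem~\ref{thm:main} distinguishes exhaustive walks from the flat examples in \cite{D2}. There the steps are generated by independent copies of an autonomous centered Gaussian series $H=\sum_jw_jZ_je_j$, and these copies Poisson commute. The $Z_j$ have bounded variances, and $w_j\norm{e_j}_\infty$ decays faster than any power of $j$.

\begin{proposition}\label{prop:comm}
For such a walk and any $r>0$ there is $C>0$ with $\Prob[\norm{\Phi_n}\le r]\ge e^{-C\sqrt n\log n}$ for all large $n$.
\end{proposition}

\begin{proof}
The map $\Phi_n$ is generated by a sum of $n$ independent copies of $H$. This sum has the law of $\sqrt{n/2}\,(H'-H'')$, where $H'$ and $H''$ are independent copies of $H$. So it suffices to bound from below the probability that $\norm{H'-H''}_\infty\le r/\sqrt{2n}$.

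Put $J=\lceil\sqrt n\rceil$. By Markov's inequality there is a constant $C_1$ such that, with probability at least $\frac12$, the function $H$ is within $C_1/n$ of the sup-norm ball of radius $C_1$ in the span of $e_1,\dots,e_J$. For large $n$, this set of functions can be partitioned into $N_n\le(C_2n)^J$ Borel sets of diameter at most $r/\sqrt{2n}$. By the Cauchy--Schwarz inequality, $H'$ and $H''$ lie in the same piece with probability at least $1/(4N_n)$.
\end{proof}

\subsection{What remains open?}

Exponentially small return probabilities do not force linear escape here. On a finitely generated group they would, because a ball of radius $r$ contains at most $e^{Cr}$ elements. Hofer balls are not totally bounded, so this counting argument is unavailable. We do not know whether any symmetric walk has positive Hofer drift on a closed manifold of dimension at least four.

We also do not know whether $R(M,\omega)$ is always infinite. By Theorem~\ref{thm:dichotomy}, any counterexample carries a Calabi quasimorphism. The complex projective spaces of complex dimension at least two are natural test cases.

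\end{document}
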